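\documentclass[12pt]{amsart}
\usepackage[textwidth=420pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\bA{\mathbb A}
\newcommand\EE{\mathbb E}
\newcommand\KK{\mathbb K}
\newcommand\LL{\mathbb L}
\newcommand\II{\mathbb I}
\newcommand\cO{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cT{\mathcal T}
\newcommand\cV{\mathcal V}
\newcommand\cX{\mathcal X}
\newcommand\fC{\mathfrak C}
\newcommand\fq{\mathfrak q}
\newcommand\sfa{\mathsf a}
\newcommand\sfo{\mathsf o}
\newcommand\sfB{\mathsf B}
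\newcommand\ob{\mathsf{ob}}
\newcommand\red{\mathrm{red}}
\newcommand\rvd{\mathrm{rvd}}
\newcommand\PT{\mathrm{PT}}
\newcommand\tg{\widetilde\gamma}
\newcommand\tv{\widetilde v}
\newcommand\trunc{\tau^{\geq-1}}
\newcommand\Pv{\cP^{(q)}_v(X)}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Reduced virtual cycles via Chern--Weil theory]{Reduced virtual cycles on Calabi--Yau 4-folds via Chern--Weil theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae, Kool and Park constructed reduced virtual cycles on moduli spaces of 2-dimensional stable pairs on Calabi--Yau 4-folds. They proved deformation invariance and deduced cases of the variational Hodge conjecture. We give a short proof of these results.

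The properties required of the reduced obstruction theory turn out to be the three graded pieces of one Chern--Weil formula for $\ch_2$ over an Artinian ring. This formula replaces shifted symplectic structures, the derived Darboux theorem, cosection localization, algebraic twistor families and cyclic homology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Moduli spaces of sheaves on a Calabi--Yau 4-fold $X$ carry virtual cycles, due to Borisov--Joyce \cite{BJ} and Oh--Thomas \cite{OT}. For sheaves supported on surfaces these cycles usually vanish, because the class of the surface does not stay of type $(2,2)$ when $X$ is deformed. Bae, Kool and Park \cite{BKP} remove the summand of the obstruction theory responsible for the vanishing and obtain a \emph{reduced} virtual cycle. We reprove their theorem using classical deformation theory and the curvature of a connection.

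\subsection{Reduced virtual cycles}
Let $X$ be a smooth projective 4-fold with a nowhere vanishing 4-form $\omega$, and let $q\in\{-1,0,1\}$. A \emph{$\PT_q$ pair} consists of a 2-dimensional coherent sheaf $F$ with no non-zero subsheaf of dimension $\leq q$, and a section $s\colon\cO_X\to F$ whose cokernel has dimension $\leq q$. Let $\cP=\Pv$ be the moduli space of such pairs with
\[\ch(F)=v=(0,0,\gamma,\beta,n-\gamma\cdot\td_2(X)).\]
The universal complex $\II=[\cO\to\mathbb F]$ gives the symmetric obstruction theory
\[\phi\colon\EE=R\mathcal Hom_\pi(\II,\II)_0[3]\longrightarrow\trunc\LL_{\cP}.\]
Let $\rho_\gamma$ be the rank of the symmetric form
\[\sfB_\gamma(\xi,\xi')=\int_X\iota_\xi\iota_{\xi'}\gamma\cup\omega,\qquad \xi,\xi'\in H^1(X,T_X).\]
Contraction with the Atiyah class defines $\ob\colon H^1(X,T_X)\otimes\cO_\cP\to\EE[-1]$. Its transpose is the semi-regularity map.

\begin{theorem}[{\cite[Thm.~1.6]{BKP}}; proved in \S\ref{ss:red}]\label{thm:main}
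Let $V\subseteq H^1(X,T_X)$ be a maximal non-degenerate subspace for $\sfB_\gamma$.
\begin{enumerate}
\item The map $\ob$ induces an orthogonal splitting $\EE=\EE^\red\oplus(V\otimes\cO_\cP)[1]$.
\item The restriction $\phi^\red$ of $\phi$ to $\EE^\red$ is a symmetric obstruction theory for which the intrinsic normal cone is isotropic.
\item Given orientations of $\EE$ and of $H^1(X,T_X)/\ker\sfB_\gamma$, the resulting class
\[[\Pv]^\red\in A_{\rvd}(\Pv),\qquad \rvd=n-\tfrac12\gamma^2+\tfrac12\rho_\gamma,\]
does not depend on $V$.
\end{enumerate}
\end{theorem}

In (2) the cone has its full scheme structure. The statement of \cite[Thm.~1.6]{BKP} concerns its reduced substack, and the stronger form is obtained in \cite[App.~A]{BKP} by derived geometry.

\subsection{Deformation invariance}
By a \emph{family of Calabi--Yau 4-folds} we mean a smooth projective morphism $f\colon\cX\to\cB$ with connected 4-dimensional fibres, together with a trivialization $\omega$ of $\Omega^4_{\cX/\cB}$. The base $\cB$ is smooth, connected and affine.

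\begin{theorem}[{\cite[Thm.~1.11]{BKP}}; proved in \S\ref{ss:def}]\label{thm:def}
Let $f$ be a family of Calabi--Yau 4-folds and let $\tv\in\bigoplus_pF^pH^{2p}_{DR}(\cX/\cB)$ be horizontal. Let $\gamma\in H^2(\cX,\Omega^2_{\cX/\cB})$ be induced by $\tv_2$, and suppose that $\rho_{\gamma_b}$ is constant on $\cB$. Let $\cP=\cP^{(q)}_{\tv}(\cX/\cB)$ be the relative moduli space. Orientations of the relative complex $\EE$ and of $R^1f_*T_{\cX/\cB}/\ker\sfB_\gamma$ determine a class $[\cP]^\red\in A_{\rvd+\dim\cB}(\cP)$ with
\[i_b^![\cP]^\red=[\cP^{(q)}_{\tv_b}(\cX_b)]^\red\]
for every point $i_b\colon\{b\}\hookrightarrow\cB$ and the induced orientations.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.13]{BKP}}; proved in \S\ref{ss:vhc}]\label{thm:vhc}
Suppose that $[\Pv]^\red\neq0$ for some $q$, some $v$ with $v_2=\gamma$, and some orientation. Let $\cX\to\cB$ be smooth and projective over a smooth connected scheme, with $\cX_0\cong X$. If $\tg$ is a horizontal section of $F^2\mathcal H^4_{DR}(\cX/\cB)$ with $\tg_0=\gamma$, then $\tg_b$ is algebraic for all $b\in\cB$.
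\end{theorem}

\subsection{Trace identities}
Embed an affine piece of the moduli space in a scheme $U$ smooth over the base, with ideal $J$. The universal complex has an Atiyah class $\sfa$ along the 4-fold. It also has an obstruction $\sfo$ to extension over $U$, with coefficients in $J/J^2$. We prove
\[\tr(\sfa^2)=\pm2\gamma,\qquad\tr(\sfa\,\sfo)=0,\qquad\tr(\sfo^2)=0,\]
with coefficients in $\cO_U/J$, $J/J^2$ and $J^2/J^3$ respectively. The first identity splits $V$ off from $\EE$. The second says that $\phi$ is zero on the summand $V$. The third says that the normal cone is isotropic.

The three identities have a single proof. An obstructed holomorphic bundle still extends as a smooth bundle, and the extension has a connection whose curvature $\Theta$ has leading term $\sfa+\sfo$. The form $\tr\Theta^2$ represents $2\ch_2$, which by hypothesis lies in $F^2$ over all of $U$. It remains to compare leading terms. The argument is the same over a point and in a family.

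\subsection{Related work}
The proof in \cite{BKP} uses a separate tool for each property.
\begin{itemize}
\item The square of the semi-regularity map is computed using a horizontal Chern character, which is constructed by cyclic homology.
\item The algebraic twistor family of \cite{KT} shows that $\phi^\red$ is an obstruction theory.
\item Isotropy for $\phi$ comes from the shifted symplectic structure \cite{PTVV} and the Darboux theorem \cite{BBJ}. In families it needs Park's later work \cite{Pa2}.
\item Isotropy passes to $\phi^\red$ by cosection localization \cite{KL}, with an additional argument in families.
\end{itemize}
The alternative in \cite[App.~A]{BKP} and the subsequent foundational papers \cite{Pa2,KP,Kar} all work in derived geometry. We use none of these tools, and no result of \cite{BKP}.

Several ingredients of our argument have precedents. The closest is due to Cao--Leung \cite{CL}, who use the Chern--Weil formula to show that the Kuranishi map of a bundle on a fixed Calabi--Yau 4-fold is isotropic; see also \cite[App.~A]{OT}. Park \cite{Pa2}, confirming an expectation of Thomas, showed that the period $\int\ch_2\cup\,\omega$ governs isotropy in families. The identity $\tr(\sfa\,\sfo)=0$ is a case of the semi-regularity theorem, which goes back to Bloch \cite{Blo} and Buchweitz--Flenner \cite{BuF} and is due in general to Pridham \cite{Pri}. For a fixed variety, Bandiera--Lepri--Manetti \cite{BLM} prove it with Chern--Simons forms, and they view an Atiyah class as a curvature modulo the square of an ideal. Our filtration $G$ is a smooth version of the Hodge filtration of crystalline cohomology \cite{BO}. The contribution of this paper is to obtain all three identities from one curvature computation, scheme-theoretically and in families, and to show that they suffice.

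Like \cite{BKP}, we take as given the two constructions needed to state the theorems: the obstruction theory of Huybrechts--Thomas, and the square root Gysin map for a cone already known to be isotropic. Both are recalled in \S\ref{ss:prelim}. The statements also presuppose the moduli spaces, so Appendix \ref{app} gives a direct construction of them. The GIT wall-crossing, the extension to Artin stacks and the derived enhancement in \cite{BKP} are separate results, which we do not treat.

\subsection{Notation and conventions}
\begin{itemize}
\item Schemes are of finite type over $\C$, apart from local rings used in proofs. Chow groups have rational coefficients and vanish in non-integral degrees.
\item Powers of $2\pi i$ are absorbed into the comparison of Betti and de Rham cohomology, so that $\ch_2$ is represented by $\frac12\tr\Theta^2$.
\item The symbol $\pm$ denotes a universal sign, depending only on conventions.
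\item $\LL$ is the cotangent complex. A map $\EE\to\trunc\LL$ is an \emph{obstruction theory} if it is bijective on $h^0$ and surjective on $h^{-1}$ \cite{BF}. It is \emph{symmetric} if $\EE$ is perfect of tor-amplitude $[-2,0]$ and $\EE[-1]$ has a non-degenerate symmetric form.
\item An \emph{orientation} is a trivialization of the determinant compatible with the form, as in \cite{OT}. Orientations are the sections of an \'etale double cover. In an orthogonal direct sum, orientations of the sum and of one summand determine an orientation of the other.
\end{itemize}

\section{Trace identities}\label{sec:trace}

In this section we prove the three identities. No Calabi--Yau condition is needed yet.

\subsection{Atiyah and obstruction classes}
Let $R$ be a finitely generated $\C$-algebra and $J\subset R$ an ideal. Let $Y\to\Spec R$ be smooth and projective with connected 4-dimensional fibres. Put $Z=Y\otimes_RR/J$ and $\Omega^k=\Omega^k_{Y/R}$. By \cite[Thm.~5.5]{Del}, the Hodge--de Rham spectral sequence degenerates, and the $R$-modules $H^j(Y,\Omega^k)$ are projective and commute with base change.

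A perfect complex $E$ on $Z$ has two classes
\[\sfa(E)\in\Ext^1_Z(E,E\otimes\Omega^1),\qquad\sfo(E)\in\Ext^2_Z(E,E\otimes J/J^2).\]
The first is the Atiyah class relative to $R/J$. The second is the image of $\At_{Z/Y}(E)$ under $\LL_{Z/Y}\to(\cO_Z\otimes J/J^2)[1]$, and is the obstruction to extending $E$ over $R/J^2$. We use two standard facts about them; see \cite[IV.2.3, IV.3.1]{Ill} and \cite{HT}.
\begin{enumerate}
\item[(a)] They are natural in $E$, and compatible with direct sums, shifts and base change $(R,J)\to(R',JR')$.
\item[(b)] If $E$ is a vector bundle, and $g_{ij}$ are lifts to $Y$ of its transition matrices on an affine cover, then up to sign they are given by the usual \v Cech cocycles
\[g_{ij}^{-1}dg_{ij}\bmod J,\qquad c_{ijk}=g_{ik}^{-1}g_{ij}g_{jk}-1\bmod J^2.\]
\end{enumerate}
For $k=0,1,2$, composing and multiplying coefficients gives
\[\tau_k(E)=\tr\bigl(\sfa(E)^k\,\sfo(E)^{2-k}\bigr)\in H^{4-k}(Y,\Omega^k)\otimes_RJ^{2-k}/J^{3-k}.\]

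\begin{theorem}\label{thm:trace}
Assume that $R$ is smooth. Let $\tg\in F^2H^4_{DR}(Y/R)$ be horizontal, with image $\gamma\in H^2(Y,\Omega^2)$. If $\ch_2(E_x)=\tg_x$ for every closed point $x\in\Spec R/J$, then
\[\tau_0(E)=0,\qquad\tau_1(E)=0,\qquad\tau_2(E)=\pm2\gamma\bmod J.\]
\end{theorem}

The proof takes up the rest of the section. The first lemma passes from complexes to bundles.

\begin{lemma}\label{lem:add}
If $E=(E^\bullet,\delta)$ is a bounded complex of vector bundles, then $\tau_k(E)=\sum_i(-1)^i\tau_k(E^i)$. If $\det E$ is trivial, then $\sfa(E)$ and $\sfo(E)$ are traceless.
\end{lemma}

\begin{proof}
Consider the complex $(E^\bullet,t\delta)$ over $R[t]$. Its class $\tau_k$ is a polynomial in $t$. By (a), its value is $\tau_k(E)$ at every $t\neq0$ and $\sum(-1)^i\tau_k(E^i)$ at $t=0$. These values therefore agree. The same argument applies to $\tr\sfa$ and $\tr\sfo$. For a bundle, (b) identifies these two traces with the classes of the determinant, so this holds for complexes as well.
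\end{proof}

\subsection{Connections over an Artinian base}
In this subsection $R$ is local Artinian, $J\neq R$, and $X$ is the closed fibre of $Y$. By GAGA we may use the analytic topology. Let $\cA^\bullet$ be the sheaf of smooth complex forms on $X$ tensored with $R$. The differential $d$ and the integral $\int_X$ are extended $R$-linearly. The next lemma is the usual Kodaira--Spencer description of $Y$.

\begin{lemma}\label{lem:forms}
The inclusion of holomorphic forms into smooth forms on $X$ lifts to an embedding $\Omega^\bullet\subset\cA^\bullet$ of sheaves of differential graded $R$-algebras. Let $F^k\subset\cA^\bullet$ be the ideal generated by $\Omega^k$. Then $F^5=0$, each $\gr_F^k$ is $R$-flat, and $\gr^k_F\otimes_RM$ is a fine resolution of $(\Omega^k\otimes_RM)[-k]$ for every finite $R$-module $M$.
\end{lemma}

\begin{proof}
Locally $Y$ is a product, with coordinates $z_1,\dots,z_4$. For smooth functions $w_l$ with values in the maximal ideal of $R$, the substitution $z_l\mapsto z_l+w_l$ defines a homomorphism $\cO_Y\to\cA^0$ by a finite Taylor expansion. We find a global homomorphism of this local form by induction on the length of $R$. Across an extension with one-dimensional kernel $\C\epsilon$, local lifts exist. Two of them differ by $\epsilon$ times a smooth $(1,0)$ vector field, so a partition of unity patches them. By the chain rule the homomorphism extends to forms.

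By Nakayama's lemma, the forms $d(z_l+w_l)$ and $d\bar z_l$ are a basis of $\cA^1$ over $\cA^0$. Hence $F^5=0$, and $\gr^k_F$ is $R$-flat and reduces to the Dolbeault resolution of $\Omega^k_X[-k]$. The last assertion follows by induction on the length of $M$.
\end{proof}

Thus the global sections of $F^k$ compute $F^kH^*_{DR}(Y/R)$, and $\int_X$ induces the Serre pairings. For $k=0$ we get the identification $H^*_{DR}(Y/R)=H^*(X,\C)\otimes R$ of the Poincar\'e lemma. Under it, the restriction of a horizontal class from a smooth base has the form $\alpha\otimes1$.

Let $G^p=\sum_{k=0}^pJ^{p-k}F^k$ be the $p$-th power of the $d$-stable ideal $F^1+J\cA^\bullet$. By flatness,
\begin{equation}\label{eq:gr}
\gr_G^p=\bigoplus_{k=0}^p\gr_F^k\otimes_RJ^{p-k}/J^{p-k+1}
\end{equation}
as complexes, compatibly with products. We write $\bar\partial$ for the differential of $\gr_G^p$. For a vector bundle $E$ on $Z$, the complex $\gr^1_G\otimes\End E$ is a fine resolution of
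\[(\End E\otimes\Omega^1)[-1]\ \oplus\ (\End E\otimes J/J^2).\]

\begin{lemma}\label{lem:curv}
Let $E$ be a vector bundle on $Z$. Then $E\otimes_{\cO_Y}\cA^0$ lifts to a locally free $\cA^0$-module $H$ with an $R$-linear connection whose curvature $\Theta$ satisfies:
\begin{enumerate}
\item $\Theta$ has coefficients in $G^1$, and modulo $G^2$ it represents $(\pm\sfa(E),\pm\sfo(E))$;
\item $\tr\Theta^2$ represents $2\ch_2(E|_X)\otimes1\in H^4(X,\C)\otimes R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_0$ be the sheaf of smooth sections of $E|_X$, and put $H=H_0\otimes R$. A partition of unity splits the surjection $E\otimes\cA^0\to H_0$ over the smooth functions on $X$. By Nakayama's lemma this gives $H/JH\cong E\otimes\cA^0$.

Lift local holomorphic frames of $E$ to frames $e_i$ of $H$, and write $e_j=e_ih_{ij}$. With $g_{ij}$ as in (b), we have $h_{ij}=g_{ij}(1+u_{ij})$, where $u_{ij}$ has entries in $J\cA^0$. We regard $u_{ij}$ as an endomorphism written in the frame $e_j$. The equation $h_{ij}h_{jk}=h_{ik}$ gives
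\begin{equation}\label{eq:u}
u_{ij}+u_{jk}-u_{ik}\equiv-c_{ijk}\pmod{J^2}.
\end{equation}
Let $\nabla_i$ be the connection with $\nabla_ie_i=0$. In the frame $e_j$,
\[\nabla_i-\nabla_j=h_{ij}^{-1}dh_{ij}\equiv g_{ij}^{-1}dg_{ij}+du_{ij}\pmod{G^2}.\]
The two terms on the right lie in $F^1$ and $J\cA^1$, so $\nabla_i-\nabla_j$ lies in $G^1$. Put $\nabla=\sum\lambda_i\nabla_i$ for a partition of unity $\lambda_i$. Then $\theta_i=\nabla-\nabla_i$ lies in $G^1$, and $\Theta=d\theta_i+\theta_i\wedge\theta_i$ in the frame $e_i$. So in $\gr^1_G\otimes\End E$ we have
\[\Theta=\bar\partial\theta_i,\qquad\theta_j-\theta_i=g_{ij}^{-1}dg_{ij}+\bar\partial u_{ij}.\]
Together with \eqref{eq:u}, these equations say that $\Theta$ is cohomologous to $(\pm g_{ij}^{-1}dg_{ij},\pm c_{ijk})$ in the \v Cech--Dolbeault double complex. This proves (1).

By the usual transgression formula, the class of $\tr\Theta^2$ is the same for all $R$-linear connections on $H$. Computing it with a connection extended from $H_0$ proves (2).
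\end{proof}

\subsection{Comparison of leading terms}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
The identities are equalities in the finite modules $H^{4-k}(Y,\Omega^k)\otimes R/J^{3-k}$. By (a) and Krull's intersection theorem, we may replace $R$ by $R/\mathfrak m_x^N$, for a closed point $x\in\Spec R/J$ and arbitrary $N$. Then $R$ is local Artinian and $\tg=\ch_2(E|_X)\otimes1$.

Represent $E$ by a bounded complex of vector bundles $E^i$, with curvatures $\Theta_i$ as in Lemma \ref{lem:curv}. The form
\[\Psi=\sum_i(-1)^i\tr\Theta_i^2\]
lies in $G^2$ and represents $2\tg$. By Lemmas \ref{lem:add} and \ref{lem:curv}(1), its $k$-th component in the decomposition \eqref{eq:gr} of $\gr^2_G$ represents $\pm\binom2k\tau_k(E)$.

Take any $\bar\eta\in H^k(Y,\Omega^{4-k})$. By degeneration it is induced by a closed 4-form $\eta$ in $F^{4-k}$. Multiplication by $\eta$ kills $F^{k+1}$, because $F^5=0$. Hence modulo $J^{3-k}$ it kills $G^3$ and every summand of $\gr_G^2$ except the $k$-th. Therefore
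\begin{equation}\label{eq:CW}
2\int_X\tg\cup\eta=\int_X\Psi\wedge\eta\equiv\pm\binom2k\int_X\tau_k(E)\cup\bar\eta\pmod{J^{3-k}}.
\end{equation}
Since $\tg\in F^2$, the left side is $0$ for $k=0,1$, and is $2\int_X\gamma\cup\bar\eta$ for $k=2$. The Serre pairing is a perfect pairing of free $R$-modules, so the theorem follows.
\end{proof}

\section{Virtual cycles}\label{sec:vc}

In this section we translate Theorem \ref{thm:trace} into the language of obstruction theories and prove Theorem \ref{thm:main}.

We work in a family from the start. Fix a family of Calabi--Yau 4-folds $f\colon\cX\to\cB$ and a horizontal class $\tg\in F^2H^4_{DR}(\cX/\cB)$, with image $\gamma\in H^2(\cX,\Omega^2_{\cX/\cB})$. The sheaf $\cT=R^1f_*T_{\cX/\cB}\cong R^1f_*\Omega^3_{\cX/\cB}$ is a vector bundle with the symmetric form $\sfB_\gamma$. Let $\cP$ be any open subscheme of the moduli space of $\PT_q$ pairs on the fibres with a fixed Hilbert polynomial and $\ch_2(F)=\tg_b$. It is quasi-projective by Proposition \ref{prop:moduli}.

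\subsection{Symmetric obstruction theories}\label{ss:prelim}
Let $\pi\colon\cX_\cP\to\cP$ be the projection and $\II$ the universal complex. Put
\[\KK=R\mathcal Hom_\pi(\II,\II)_0[2],\qquad\EE=\KK[1],\qquad\langle u,u'\rangle=\int\tr(u\circ u')\cup\omega.\]
The pairing on $\KK$ is non-degenerate by Serre duality. We use the following two results.

\smallskip
(I) \emph{Obstruction theory} \cite[Thm.~4.1]{HT}. On a separated fine moduli space of simple perfect complexes of non-zero rank and fixed determinant, pairing with $\At_{\cX_\cP/\cX}(\II)$ gives an obstruction theory
\[\phi\colon\EE\to\trunc\LL_{\cP/\cB}.\]
This applies to $\cP$ by Proposition \ref{prop:moduli}. Simplicity and Serre duality show that $\phi$ is symmetric.

\smallskip
Any symmetric obstruction theory embeds the intrinsic normal cone $\fC_{\cP/\cB}$ in the cone stack $\fC(\EE)=h^1/h^0(\EE^\vee)$. A point of $\fC(\EE)$ with values in an affine $\cP$-scheme $T$ is, up to isomorphism, a class $u\in H^0(T,\EE[-1]|_T)$. The formula $\fq(u)=\langle u,u\rangle$ defines a function on $\fC(\EE)$. The cone is called \emph{isotropic} if $\fq$ restricts to zero on it.

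\smallskip
(II) \emph{Square root Gysin map} \cite[\S\S3--4]{OT}, \cite[\S1]{Pa1}. Suppose a quasi-projective $\cB$-scheme $\cP$ has an oriented symmetric obstruction theory $\EE'\to\trunc\LL_{\cP/\cB}$ with isotropic cone. Then there is a class
\[\sqrt{0^!_{\EE'}}\,[\fC_{\cP/\cB}]\in A_{\dim\cB+\frac12\rk\EE'}(\cP).\]
The Gysin map $i_b^!$ sends it to the class of the induced obstruction theory on the fibre $\cP_b$. Over a point this is the Oh--Thomas virtual cycle. It is zero by convention if $\rk\EE'$ is odd.

\subsection{Reduced obstruction theory}
Since $\cB$ is affine, $\Gamma(\cB,\cT)=H^1(\cX,T_{\cX/\cB})$ is a projective module. Sending $\xi$ to the traceless part of $\iota_\xi\At_{\cX_\cP/\cP}(\II)$ therefore defines a morphism
\[\ob\colon\cT|_\cP\longrightarrow\KK.\]

\begin{proposition}\label{prop:key}
The following hold.
\begin{enumerate}
\item $\langle\ob(\xi),\ob(\xi')\rangle=\pm\sfB_\gamma(\xi,\xi')$.
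\item $\phi\circ\ob[1]\colon\cT|_\cP[1]\to\trunc\LL_{\cP/\cB}$ is zero.
\item The cone $\fC_{\cP/\cB}$ is isotropic for $\phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
The morphism in (2) is the same as a map of sheaves $\cT|_\cP\to h^{-1}(\LL_{\cP/\cB})$. So all three statements are local, and we may assume that $\cP=\Spec R/J$ with $U=\Spec R$ smooth over $\cB$. Take $Y=\cX\times_\cB U$, and write $\sfa=\sfa(\II)$ and $\sfo=\sfo(\II)$. Both are traceless by Lemma \ref{lem:add}. Theorem \ref{thm:trace} applies to $\II$ and the pullback of $-\tg$.

(1) Contraction is a derivation and the trace is cyclic. Hence
\[\tr(\iota_\xi\sfa\circ\iota_{\xi'}\sfa)=\pm\tfrac12\iota_\xi\iota_{\xi'}\tau_2(\II)=\pm\iota_\xi\iota_{\xi'}\gamma.\]

(2) The projection
\[\trunc\LL_{\cP/\cB}=[J/J^2\to\Omega_{U/\cB}|_\cP]\longrightarrow\trunc\LL_{\cP/U}=J/J^2[1]\]
is injective on $h^{-1}$. By functoriality of the Atiyah class, its composition with $\phi$ is $\langle\sfo,-\rangle$. It remains to note that
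\[\langle\sfo,\iota_\xi\sfa\rangle=\pm\int\iota_\xi\tau_1(\II)\cup\omega=0\quad\text{in }J/J^2.\]

(3) The normal cone $T=\Spec\bigoplus_mJ^m/J^{m+1}$ is a smooth cover of $\fC_{\cP/\cB}$. By the description of $\phi$ just given, the map $T\to\fC(\EE)$ corresponds to the image $u$ of $\sfo$ under $J/J^2\subset\cO_T$. So
\[\fq(u)=\int\tau_0(\II)\cup\omega=0\quad\text{in }J^2/J^3\subset\cO_T.\qedhere\]
\end{proof}

If the universal sign in (1) is negative, we multiply $\ob$ by $\sqrt{-1}$ once and for all. This does not affect the summands below. From now on $\ob$ preserves the forms.

\begin{corollary}\label{cor:red}
Let $\cV\subseteq\cT$ be any subbundle on which $\sfB_\gamma$ is non-degenerate. Then $\ob$ gives an orthogonal splitting $\EE=\EE^\cV\oplus\cV|_\cP[1]$. The restriction $\phi^\cV$ of $\phi$ to $\EE^\cV$ is a symmetric obstruction theory with isotropic cone.
\end{corollary}

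\begin{proof}
By Proposition \ref{prop:key}(1), the composition $\cV|_\cP\to\KK\cong\KK^\vee\to\cV^\vee|_\cP$ is an isomorphism. This gives the splitting. By (2) we have $\phi=(\phi^\cV,0)$, so $\phi^\cV$ is bijective on $h^0$ and surjective on $h^{-1}$. The same equation shows that the embedding of $\fC_{\cP/\cB}$ in $\fC(\EE)=\fC(\EE^\cV)\times_\cP\cV^\vee|_\cP$ has second component zero. So (3) gives isotropy for $\phi^\cV$.
\end{proof}

\subsection{Reduced virtual cycles}\label{ss:red}
Given an orientation of $\EE^\cV$, Corollary \ref{cor:red} and (II) define a class $[\cP]^\cV\in A_*(\cP)$. The maps $\phi$ and $\ob$ are compatible with restriction to fibres, so
\begin{equation}\label{eq:bc}
i_b^![\cP]^\cV=[\cP_b]^{\cV_b}\qquad\text{for all }b\in\cB.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) are Corollary \ref{cor:red} over a point, with $\EE^\red=\EE^V$. The space $V$ maps isomorphically onto $\overline T=H^1(X,T_X)/\ker\sfB_\gamma$, so the given orientations orient $\EE^V$. Set $[\cP]^\red=[\cP]^V$. This is the class of \cite{BKP}, since the complex, the cycle of the cone and the Gysin map are the same. For $I=[\cO_X\to F]$, Riemann--Roch gives
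\[\rk\EE=\chi(\cO_X)-\chi(I,I)=2\chi(F)-\chi(F,F)=2n-\gamma^2.\]
Hence $\rk\EE^V=2n-\gamma^2+\rho_\gamma=2\,\rvd$.

Two choices $V_0,V_1$ are the images of sections $s_0,s_1\colon\overline T\to H^1(X,T_X)$. The sections $(1-t)s_0+ts_1$ define a non-degenerate subbundle $\cV\cong\overline T\otimes\cO_{\bA^1}$ for the constant family over $\bA^1$. By \eqref{eq:bc}, the classes $[\cP]^{V_0}$ and $[\cP]^{V_1}$ are the restrictions at $0$ and $1$ of one class on $\cP\times\bA^1$. They are therefore equal.
\end{proof}

The criterion for semi-regularity in \cite[Thm.~1.7]{BKP} also follows.

\begin{corollary}
The semi-regularity map at a point $x=[I]\in\Pv$ is injective if and only if $\Pv$ is smooth of dimension $\rvd$ at $x$.
\end{corollary}

\begin{proof}
Let $N=h^{-1}(\EE^V|_x)$ be the orthogonal complement of $V$ in $\Ext^2(I,I)_0$. Injectivity means that the transpose $\ob_x$ is surjective. Since $\ob_x$ preserves the forms and $V$ is maximal, this is equivalent to $N=0$. We have $\rvd=\dim T_x\cP-\frac12\dim N$. Finally, $N=0$ forces $h^{-1}(\LL_\cP|_x)=0$, and hence smoothness.
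\end{proof}

\section{Deformation invariance}

In this section we deduce the two remaining theorems from \eqref{eq:bc}.

\subsection{Families of constant rank}\label{ss:def}

\begin{proof}[Proof of Theorem \ref{thm:def}]
The form $\sfB_\gamma$ has constant rank on the reduced scheme $\cB$, so its kernel is a subbundle of $\cT$. As $\cB$ is affine, the kernel has a complement $\cV$. Each $\cV_b$ is a maximal non-degenerate subspace. Take $[\cP]^\red=[\cP]^\cV$ and apply \eqref{eq:bc}.
\end{proof}

\subsection{Variational Hodge conjecture}\label{ss:vhc}
We follow the specialization argument of \cite[\S5.2]{BKP}. Formula \eqref{eq:bc} does not require $\cV$ to be maximal, so points where $\rho_\gamma$ jumps need no separate treatment.

\begin{proof}[Proof of Theorem \ref{thm:vhc}]
Let $\cM\to\cB$ be the moduli space of $\PT_q$ pairs with $\ch_2(F)=\tg_b$ and with the Hilbert polynomial determined by $v$. It is proper by Proposition \ref{prop:moduli}. It suffices to show that it is surjective, since $\ch_2(F)$ is algebraic.

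Suppose not. Pull back to the normalization of a curve through $0$ not contained in the image, and shrink. Then $\cB$ is a smooth affine curve and $\cM$ lies set-theoretically over $0$. The form $\omega$ extends to a relative 4-form by \cite[Thm.~5.5]{Del}. After shrinking again, this extension vanishes nowhere, and a maximal non-degenerate subspace $V\subseteq\cT_0$ extends to a non-degenerate subbundle $\cV$.

Let $\cP\subseteq\cM$ be the open and closed subscheme with $\cP_0=\Pv$. The inclusion $j\colon\cP_0\hookrightarrow\cP$ is a nilpotent thickening. The orientation of $\EE^V$ is a section of an \'etale cover, so it extends to $\EE^\cV$. Moreover $[\cP]^\cV=j_*\alpha$ for some $\alpha\in A_*(\cP_0)$. By \eqref{eq:bc},
\[[\Pv]^\red=i_0^!j_*\alpha=c_1(N_{0/\cB})\cap\alpha=0,\]
contrary to the hypothesis.
\end{proof}

\appendix
\section{Moduli spaces}\label{app}

In this appendix we prove the facts about moduli spaces that the main statements presuppose. They are due to Bae--Kool--Park \cite[\S3]{BKP}, who obtain projectivity by GIT. We include direct proofs so that nothing above depends on that paper. The dimension count and the Quot scheme below adapt ideas from \cite[\S2]{BKP}. The extension argument is of the kind used in \cite{Kol}.

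\begin{proposition}\label{prop:moduli}
Let $\cX\to\cB$ be smooth and projective with connected 4-dimensional fibres. Fix $q\in\{-1,0,1\}$ and a Hilbert polynomial $p$.
\begin{enumerate}
\item The $\PT_q$ pairs on the fibres with Hilbert polynomial $p$ have a fine moduli scheme, projective over every affine open subset of $\cB$.
\item The map $(F,s)\mapsto I=[\cO\to F]$ is an open embedding into the algebraic space \cite{Lie} of simple complexes with trivial determinant.
\end{enumerate}
\end{proposition}

Requiring some of the $\ch_i(F)$ to equal given horizontal classes selects a union of connected components. In the proof we write $Q=\coker s$.

\begin{proof}[Proof of (1)]
We may assume $\cB$ is affine and $\cX\subset\PP^N\times\cB$. For a flat family $F$, being an $\cO_\cX$-module is a closed condition. So it is enough to treat pairs on $\PP^N$. For $q=-1$ and $q=1$ the projective moduli schemes are those of Grothendieck \cite{Gro} and Le Potier \cite{LeP}. Let $q=0$. Write $\cO_Z$ for the image of $s$ and $\ell$ for the length of $Q$.

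\smallskip
\emph{Step 1: finite type.} Adding $\ell$ disjoint points to $Z$ shows that $N\ell\leq\dim\mathrm{Hilb}^p(\PP^N)$. So $\ell$ is bounded, and hence so are the families of all $Z$ and all $F$. The conditions $\dim Q\leq0$ and $\mathcal Ext^N(F,\cO)=0$ define $\PT_0$ pairs and are open. Pairs have no automorphisms, because $\Hom(Q,F)=0$. The moduli stack is therefore an algebraic space $M$ of finite type.

\smallskip
\emph{Step 2: properness.} Take a pair over $K=\C((t))$, and let $Z$ be the flat closure of $Z_K$ over $\C[[t]]$. Let $\Sigma$ be the finite set consisting of the limits of $\Supp Q_K$ and the closed associated points of the special fibre $Z_0$. Let $j$ be the inclusion of the complement of $\Sigma$. On this complement, $F_K$ and $\cO_Z$ glue to a flat sheaf $F^\circ$, where $\cO_Z$ is used away from $\Supp Q_K$.

The associated points of $F^\circ$ have closures of dimension $\geq2$. So $F=j_*F^\circ$ is coherent \cite[5.11.1]{EGA}. It is flat and has depth $\geq2$ along $\Sigma$, so its special fibre is a $\PT_0$ pair. Any other extension agrees with $F$ outside a finite subset of the special fibre. Both have depth $\geq2$ along that subset, so they coincide. Thus $M$ is proper.

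\smallskip
\emph{Step 3: projectivity.} Fix $m\gg0$, and put $W'=H^0(F(m-1))$, $W=H^0(F(m))$ and $r=\dim W-\dim W'$. For a linear form $x$ and forms $y_1,\dots,y_r$ of degree $m$, consider the determinant of
\[(x,y_1s,\dots,y_rs)\colon W'\oplus\C^r\longrightarrow W.\]
For a general hyperplane $H=\{x=0\}$ we have $W/xW'=H^0(\cO_{Z\cap H}(m))$. As a function of the $y_i$, the determinant is then the Pl\"ucker point of the surjection $H^0(\cO(m))\to H^0(\cO_{Z\cap H}(m))$. So the determinant is a non-zero polynomial in $(x,y_i)$, and defines a morphism $\Phi$ from $M$ to a projective space. The value of $\Phi$ determines $Z\cap H$ for general $H$. It therefore determines $Z$, since $\cO_Z$ has no 0-dimensional subsheaf.

On a reduced fibre of $\Phi$ the subscheme $Z$ is fixed, and $Q$ is a flat family of length $\ell$. Put $D_Z=\mathcal Ext^{N-1}(\cO_Z,\omega_{\PP^N})$ and $Q^D=\mathcal Ext^N(Q,\omega_{\PP^N})$. Duality gives $\Ext^1(Q,\cO_Z)=\Hom(D_Z,Q^D)$. The map corresponding to $F$ is surjective, because $\mathcal Ext^N(F,\omega_{\PP^N})=0$. So the fibre maps injectively, hence finitely, to $\mathrm{Quot}(D_Z,\ell)$.

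The sheaves $D_Z$ form a bounded family. Thus for one $k\gg0$, the line bundle
\[\det H^0(Q^D(k))=\det H^0(Q(-k))^{-1}\]
is ample on all these Quot schemes. Its pullback to the fibre is the restriction of the line bundle $L=\det R\Gamma(F(-k))^{-1}$ on $M$. So $L$ is ample on every fibre of the proper map $\Phi$. It is therefore $\Phi$-ample, and $M$ is a projective scheme.
\end{proof}

\begin{proof}[Proof of (2)]
In a flat family of pairs, $I\to\cO$ is an isomorphism outside a subset of fibrewise codimension 2. Hence $\det I$ is trivial.

Fix a pair on a fibre $X$, and put $X^\circ=X\setminus\Supp F$. Let $A$ be a local Artinian algebra over $\cB$, and let $I_A$ be a deformation of $I$ on $\cX_A$ with trivial determinant. It is an iterated extension of copies of $I$. So it has cohomology only in degrees $0$ and $1$, and $h^1(I_A)$ is supported in codimension $\geq3$. On $X^\circ$ it is a line bundle, which is trivial because $\det I_A$ is. Since $\cX_A$ is Cohen--Macaulay, $\Ext^{\leq2}(h^1(I_A),\cO)=0$, and functions extend across $\Supp F$. Therefore
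\begin{equation}\label{eq:hom}
\Hom(I_A,\cO)=\Hom(h^0(I_A),\cO)=\Hom(I_A|_{X^\circ},\cO|_{X^\circ})\cong A.
\end{equation}
The cone of a generator of this module has derived restriction $F$ on $X$. It is therefore an $A$-flat sheaf. The generator is unique up to a unit of $A$, so $I_A$ comes from a deformation of the pair, unique up to isomorphism.

Now take $A=\C$. Then \eqref{eq:hom} shows that $I$ determines the pair. Since $\Hom(Q,F)=0$, we have $\Ext^{<0}(I,F)=0$. So $\Ext^i(I,I)$ embeds in $\Ext^i(I,\cO)$ for $i\leq0$. The latter is $0$ for $i<0$ and $\C$ for $i=0$, so $I$ is simple. The map in (2) is thus defined, injective on points, and bijective on Artinian deformations. It is an injective \'etale map, hence an open embedding.
\end{proof}

\end{document}
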